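\documentclass[10pt,final]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Nr}{\mathcal{N}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\im}{\mathrm{i}}

\begin{document}
\title{Output Feedback in the $K$-User Decentralized Interference Channel: The Exact Nash Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\eta$-Nash equilibrium ($\eta$-NE) region of the fully connected $K$-user Gaussian interference channel with perfect or noisy output feedback is characterized exactly, for every $\eta\geqslant0$, in terms of the capacity region. For $K\geqslant4$ and almost every channel matrix, it consists of all achievable rate tuples in which each user obtains at least its minmax rate minus $\eta$. For every $K$ and all nonzero cross gains, it is the intersection of the capacity region with an upward-closed set that lies between two explicit orthants, whose corners differ by at most $\frac12\log(K-1)$ bits per user. Two insights follow. $(i)$ Any feedback, however noisy, makes every achievable tuple that dominates the rates of treating interference as noise an equilibrium. In particular, exactly Pareto optimal equilibria always exist. $(ii)$ With four or more users, feedback can also create equilibria in which a user obtains less than at any equilibrium without feedback. This Braess-type paradox does not occur with two users.
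\end{abstract}
\begin{IEEEkeywords}
Interference channels, feedback communications, Gaussian channels, Nash equilibrium, folk theorem.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{F}{eedback} can enlarge the capacity region of the Gaussian interference channel (IC) by an unbounded amount, because it lets each transmitter relay signals for the others \cite{ST}. Like interference alignment \cite{MGMK}, such relaying assumes that every user follows a jointly designed code. In a decentralized network, a transmitter-receiver pair abandons that code whenever another one gives it a higher rate. The relevant limit is then the $\eta$-Nash equilibrium ($\eta$-NE) region, formed by the rate tuples at which no pair can gain more than $\eta$ bits per channel use on its own.

Berry and Tse \cite{BT} introduced this region and approximated it for the two-user Gaussian IC without feedback. Perlaza, Tandon, Poor and Han \cite{PTPH} approximated it to within one bit with perfect feedback, for two users and $\eta\geqslant1$. They left open the cases of noisy feedback and of more than two users. For two users with noisy feedback, Quintero \emph{et al.} solved the linear deterministic model \cite{Q17} and gave Gaussian inner and outer bounds for $\eta\geqslant1$ \cite{Q18}. Some deterministic networks with more users and no feedback are treated in \cite{SB}. The two-user Gaussian results come from adding random messages to a Han-Kobayashi code. This method inherits the gap of that code, and no comparable code is known for general $K$.

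This paper treats the code as a black box and uses feedback to enforce it. Three obstacles arise. First, a transmitter sees only one noisy sum of the other signals, yet it must notice any misuse of an arbitrary feedback code. Second, with $K\geqslant3$, the harshest punishment is aimed at one user, so the deviator must be identified. However, a signal added by one user looks exactly like a scaled signal added by another, and the deviator can jam or forge any report. Third, the punishers must agree on when to act.

These obstacles are overcome here. The main conclusions are: $(i)$ for every $K$, the $\eta$-NE region is the capacity region intersected with a set of threats that involves no decoding requirement (Theorem~\ref{T1}); $(ii)$ for $K\geqslant4$ and almost all gains, the only equilibrium constraint is that each user obtains its minmax rate, up to $\eta$ (Theorem~\ref{T2}); and $(iii)$ feedback can lower this rate by almost $\frac12\log(K-1)$ bits (Theorem~\ref{T3}). The capacity region and the minmax rates are multi-letter quantities, and they are not computed here.

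Theorem~\ref{T2} is a folk theorem, and several ideas are borrowed from repeated games. Statistical reviews followed by punishments go back to Radner \cite{Rad}. The role of statistical identifiability appears in \cite{FLM,Sug}, and that of secret correlation among punishers in \cite{GT}. Trigger strategies for choosing transmit powers or spectra appear in \cite{EPT,LL}. Those results do not cover the present game, in which actions are arbitrary codes and energy can be moved across time. Two coding ideas are also used: a random signal cannot be cancelled by an adversary \cite{Cap}, and distributions with compactly supported characteristic functions can hide a real summand perfectly \cite{VKT}.

Sec.~\ref{S2} defines the channel and the game. Sec.~\ref{S3} treats any number of users, and Sec.~\ref{S4} treats four or more. Sec.~\ref{S5} concludes. The longer technical proofs are in the appendices.

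\section{Problem Formulation}\label{S2}

\subsection{Channel Model}

There are $K\geqslant2$ transmitter-receiver pairs, called users. In slot $t$, receiver $i$ observes $Y_{i,t}$, and at the end of the slot transmitter $i$ observes $V_{i,t}$, where
\begin{equation}
Y_{i,t}=\sum_{j=1}^Kh_{ij}X_{j,t}+Z_{i,t},\quad V_{i,t}=Y_{i,t}+\sigma_iZ'_{i,t}.
\end{equation}
All noises are independent and $\mathcal N(0,1)$. The real gains and the numbers $\sigma_i\in[0,\infty)$ are known to all users, and $h_{ij}\neq0$ for $i\neq j$. Perfect feedback corresponds to $\sigma_i=0$. By removing its own signal, transmitter $i$ obtains
\begin{equation}
U_{i,t}=V_{i,t}-h_{ii}X_{i,t}=\sum_{j\neq i}h_{ij}X_{j,t}+\tilde Z_{i,t},
\end{equation}
where $\tilde Z_{i,t}$ has variance $\tau_i^2=1+\sigma_i^2$.

A \emph{policy} of length $n$ for user $i$ consists of a random seed $A_i$ and measurable maps $X_{i,t}=f_t(A_i,V_i^{t-1})$, $t\leqslant n$. The seeds are independent of each other and of the noise. A policy is \emph{admissible} if $\Ex\|X_i^n\|^2\leqslant n$ whatever policies the other users follow. Thus, power is constrained in expectation, as in \cite{ST,Q18}, and the constraint also binds when another user deviates.

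A \emph{configuration} $s_i$ consists of a block-length $N_i$, a number of bits $M_i$, and an admissible policy of length $N_i$ with seed $(W_i,\Omega_i)$. Here $W_i$ is a string of $M_i$ uniform bits, and $\Omega_i$ is independent randomness known only to transmitter $i$ and receiver $i$. As in \cite{BT,PTPH}, a configuration is repeated with fresh seeds, and block-lengths may differ. A profile $\bs s$ therefore has period $T=\mathrm{lcm}(N_1,\ldots,N_K)$. Let $p_i(\bs s)$ be the average bit error probability over one period, under optimal decoding from $Y_i^T$ and the values of $\Omega_i$. If $M_i=0$, set $p_i=0$.

\begin{definition}[Capacity Region]
The region $\Cr$ is the set of $\bs R\in\mathbb R_+^K$ such that, for all $\delta,\epsilon>0$, some profile has $p_i\leqslant\epsilon$ and $|M_i/N_i-R_i|\leqslant\delta$ for all $i$.
\end{definition}

\subsection{Game Formulation}

In the $\epsilon$-game, user $i$ chooses a configuration $s_i$ and receives
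\begin{equation}
u_i(\bs s)=\begin{cases}M_i/N_i,&\text{if }p_i(\bs s)\leqslant\epsilon,\\0,&\text{otherwise.}\end{cases}
\end{equation}
A profile $\bs s$ is an $\eta$-NE if $u_i(s_i',\bs s_{-i})\leqslant u_i(\bs s)+\eta$ for all $i$ and all configurations $s_i'$. The limits are taken in the order used in \cite{BT}.

\begin{definition}[$\eta$-NE Region]
Let $\eta\geqslant0$. A tuple $\bs R\in\mathbb R_+^K$ belongs to $\Nr_\eta$ if, for every $\delta>0$ and all sufficiently small $\epsilon>0$, the $\epsilon$-game has an $(\eta+\delta)$-NE $\bs s$ with $|u_i(\bs s)-R_i|\leqslant\delta$ for all $i$.
\end{definition}

Logarithms are in base 2, and inequalities between vectors are componentwise. The letter $c$ denotes constants that depend only on the channel and on the rate tuple and $\eta$ under consideration.

\section{Interference Channels with Any Number of Users}\label{S3}

\subsection{Preliminaries}

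Let $\bs q_{-i}$ be admissible policies of length $n$ for the users other than $i$. Define
\begin{equation}
\Phi_i(\bs q_{-i},P)=\sup\frac1nI(A_i;Y_i^n),
\end{equation}
where the supremum is over the policies of user $i$ with $\Ex\|X_i^n\|^2\leqslant nP$ against $\bs q_{-i}$. Write $\Phi_i(\bs q_{-i})$ when $P=1$. The Gaussian entropy bound gives
\[
\Phi_i(\bs q_{-i})\leqslant c_0=\max_k\tfrac12\log\Big(1+\big(\textstyle\sum_j|h_{kj}|\big)^2\Big).
\]
The function $\Phi_i(\bs q_{-i},\cdot)$ is nonnegative and nondecreasing. It is concave, since two policies can be mixed by a coin that is added to the seed. Hence it has a \emph{slope} $\lambda\in[0,c_0]$ such that, for all $P\geqslant0$,
\begin{equation}\label{slope}
\Phi_i(\bs q_{-i},P)\leqslant\Phi_i(\bs q_{-i})+\lambda(P-1).
\end{equation}

\begin{definition}[Minmax Rates and Threats]
The minmax rate of user $i$ is $L_i^\star=\inf_{n,\bs q_{-i}}\Phi_i(\bs q_{-i})$. The threat set $\Tr$ consists of all $\bs\mu\in\mathbb R^K$ such that, for every $\delta>0$, some profile $\bs q$ of admissible policies of a common length satisfies $\Phi_i(\bs q_{-i})\leqslant\mu_i+\delta$ for all $i$.
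\end{definition}

The set $\Tr$ is closed and upward closed, and $\bs\mu\geqslant\bs L^\star$ for all $\bs\mu\in\Tr$. Note that $\bs L^\star$ allows a different punishment for each user, whereas a threat is a single profile that restrains all users at once. The rates against independent and against coherent jamming are
\begin{align}
L_i&=\frac12\log\Big(1+\frac{h_{ii}^2}{1+\sum_{j\neq i}h_{ij}^2}\Big),\\
L_i^{\mathrm c}&=\frac12\log\Big(1+\frac{h_{ii}^2}{1+(\sum_{j\neq i}|h_{ij}|)^2}\Big).
\end{align}
The tuple $\bs L$ is achieved by treating interference as noise. By the Cauchy-Schwarz inequality, $L_i-L_i^{\mathrm c}\leqslant\frac12\log(K-1)$.

\begin{lemma}\label{Lbounds}
It holds that $\bs L\in\Tr$ and $\bs L^{\mathrm c}\leqslant\bs L^\star\leqslant\bs L$. Without feedback, $L_i^\star=L_i$.
\end{lemma}
The proof is in Appendix~\ref{Abounds}.

\subsection{Main Result}

\begin{theorem}\label{T1}
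For all $K\geqslant2$ and $\eta\geqslant0$,
\begin{equation}
\Nr_\eta=\{\bs R\in\Cr:\bs R+\eta\bs1\in\Tr\}.
\end{equation}
In particular, $\Nr_\eta$ contains every $\bs R\in\Cr$ with $\bs R\geqslant\bs L-\eta\bs1$, and contains no $\bs R$ that violates $\bs R\geqslant\bs L^{\mathrm c}-\eta\bs1$.
\end{theorem}

Some observations are made before the proof. Any achievable tuple that dominates an equilibrium tuple is itself an equilibrium tuple. Hence every Pareto optimal point of $\Nr_\eta$ is Pareto optimal in $\Cr$. Such points exist even for $\eta=0$, since $\bs L\in\Cr$.

The theorem also applies to any scheme, whether or not that scheme uses feedback. For example, for almost all gains, alignment gives each user half a degree of freedom as all gains are scaled up \cite{MGMK}. Since $\bs L$ stays bounded in this limit, the alignment rates are eventually in $\Nr_0$.

For $K=2$, one has $\bs L^{\mathrm c}=\bs L$ and the two explicit bounds coincide. For $K=3$, their corners differ by at most half a bit per user.

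\subsection{Proof of Theorem \ref{T1}}

The second sentence of the theorem follows from the first and Lemma~\ref{Lbounds}. It remains to prove
\begin{align}
\Nr_\eta&\subseteq\{\bs R\in\Cr:\bs R+\eta\bs1\in\Tr\},\label{partI}\\
\Nr_\eta&\supseteq\{\bs R\in\Cr:\bs R+\eta\bs1\in\Tr\}.\label{partII}
\end{align}

\subsubsection{Proof of \eqref{partI}}

\begin{lemma}\label{Lcoding}
Let $\bs q$ be the policies that a profile $\bs s$ induces over one period. For all $\delta,\epsilon>0$, user $i$ has a configuration with utility at least $\Phi_i(\bs q_{-i})-\delta$ against $\bs s_{-i}$.
\end{lemma}
\begin{IEEEproof}
By concavity, $\Phi_i(\bs q_{-i},P)$ is continuous at $P=1$. So some policy with mean energy strictly below $T$ has $I(A_i;Y_i^T)\geqslant T(\Phi_i(\bs q_{-i})-\delta/2)$. Across periods, the channel from $A_i$ to $Y_i^T$ is memoryless. Use a random codebook of i.i.d.\ seeds over many periods, stored in $\Omega_i$. By the channel coding theorem, the error probability vanishes at any rate below this mutual information. To make the configuration admissible, let the transmitter fall silent if its energy would exceed the block-length. By the law of large numbers, this has vanishing probability.
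\end{IEEEproof}

Let $\bs R\in\Nr_\eta$, and take an $(\eta+\delta)$-NE with utilities within $\delta$ of $\bs R$. A user with $p_i>\epsilon$ can be regarded as sending no bits, with its message absorbed into $\Omega_i$. Hence $\bs R\in\Cr$. Lemma~\ref{Lcoding} gives $\Phi_i(\bs q_{-i})\leqslant R_i+\eta+3\delta$ for all $i$, and so $\bs R+\eta\bs1\in\Tr$. This argument also holds without feedback.

\subsubsection{Proof of \eqref{partII}}

The proof uses three lemmas:
\begin{itemize}
\item Lemma~\ref{Lblock} bounds the information that a deviator can send in one block;
\item Lemma~\ref{Lchain} adds these bounds over blocks; and
\item Lemma~\ref{Lmonitor} shows that every departure from a given code is statistically visible.
\end{itemize}
The first two are used again in Sec.~\ref{S4}.

A \emph{full-energy code} of length $n$ with $M$ bits is a family $F(w,\cdot)$, $w\in\{0,1\}^M$, of deterministic policies such that $\|F(w,v)\|^2=n$ for every feedback sequence $v$. User $i$ \emph{departs} from this code on the event
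\begin{equation}
\Fe=\Big\{\min_w\|X_i^n-F(w,V_i^n)\|>1\Big\}.
\end{equation}

\begin{lemma}\label{Lblock}
Fix $n_0$ and $\delta\in(0,1)$. There is $\Lambda\geqslant1$ such that the following holds for all large $n$. In a block of $n+n_0$ slots, let the users other than $i$ follow admissible policies, and let user $i$ follow any policy with mean energy $E<\infty$. For $\lambda\in[0,c_0]$, put
\[
I=I(A_i;Y_i^{n+n_0})-\lambda(E-n)-\delta(n+E).
\]
\begin{enumerate}
\item[(a)] It always holds that $I\leqslant\Lambda n$.
\item[(b)] For any full-energy code of length $n$ with $M$ bits, $I\leqslant M+\Lambda n\Pr(\Fe)$.
\item[(c)] If the first $n$ slots are filled by independent repetitions of $\bs q_{-i}$, and $\lambda$ is a slope as in \eqref{slope}, then $I\leqslant n\Phi_i(\bs q_{-i})$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{Ablock}. The term $\lambda(E-n)$ accounts for energy that the deviator saves in order to spend it under punishment.

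\begin{lemma}\label{Lchain}
Suppose that, in block $b$, the users other than $i$ follow policies with fresh seeds, selected by a state $S_b$ that is determined before the block. Let the history $\mathcal H_b$ consist of $A_i$ and everything that occurred before block $b$. Let $Y_i^{(b)}$ be the outputs in block $b$, and $Y_i$ all the outputs. Then
\[
I(A_i;Y_i)\leqslant H(S_1,S_2,\ldots)+\sum_bI(\mathcal H_b;Y_i^{(b)}|S_b).
\]
\end{lemma}
\begin{IEEEproof}
Expand $I(A_i;S_1,Y_i^{(1)},S_2,Y_i^{(2)},\ldots)$ by the chain rule. The term for $S_b$ is at most $H(S_b|S^{b-1})$. The term for $Y_i^{(b)}$ is at most $I(\mathcal H_b;Y_i^{(b)}|S_b)$, since $\mathcal H_b$ contains $A_i$ and all earlier variables.
\end{IEEEproof}

Given $S_b$, user $i$ follows a policy with seed $\mathcal H_b$ in block $b$. Thus Lemma~\ref{Lblock} applies to each term of the sum.

Now let $\bs R\in\Cr$ with $\bs R+\eta\bs1\in\Tr$, and fix $\delta\in(0,1)$ and $\epsilon\in(0,\frac12)$. Choose $\bs q$ with $\Phi_i(\bs q_{-i})\leqslant R_i+\eta+\delta$ for all $i$, and let $\lambda_i$ be the corresponding slopes. Take $\Lambda$ from Lemma~\ref{Lblock} with $n_0=K$.

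\paragraph{Base code}
For all large $n$, there are full-energy codes $F_i$ of length $n$, with $m_i$ bits, such that $|m_i/n-R_i|\leqslant\delta$ and all bit error probabilities are at most $\epsilon/2$ when the codes are used together. To obtain them, start with a profile of rates close to $\bs R$ and very small error probabilities. Repeat it over all but a small fraction of the $n$ slots, and let a user fall silent if its energy would exceed $n$. This has vanishing probability by the law of large numbers. Next, fix values of the $\Omega_i$ for which the sum of the error probabilities is at most its mean. Finally, let each user spend its remaining energy in slot $n$, which the decoders ignore. Fix such an $n\geqslant K/\delta$ that is a multiple of the length of $\bs q$ and is large enough for Lemma~\ref{Lblock}.

\paragraph{Blocks}
A block has $n$ data slots followed by $K$ flag slots. User $k$ is silent in every flag slot except slot $n+k$. It has two states.
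\begin{itemize}
\item In state \textsf{code}, with probability $1-p$, it sends $m_k$ new bits with $F_k$ and then an $\mathcal N(0,1)$ flag. With probability $p$, it \emph{probes}: it sends i.i.d.\ $\mathcal N(0,1)$ symbols in the data slots and is silent in its flag slot.
\item In state \textsf{threat}, it repeats $q_k$ in the data slots and sends an $\mathcal N(0,1)$ flag.
\end{itemize}
Both policies are admissible. Each block is assigned $m_k$ message bits, which are lost if $F_k$ is not used.

\begin{lemma}\label{Lmonitor}
There is a constant $\kappa$, depending on $n$ but not on $p$, with the following property. For each $p\in(0,1)$, every transmitter $j$ can compute bounded statistics $\psi_{ji}$ and $\Psi_{ji}$, $i\neq j$, from one block, such that:
\begin{enumerate}
\item[(a)] If all users are in state \textsf{code}, then $\Ex\psi_{ji}=p$ and $\Ex\Psi_{ji}\leqslant2p$.
\item[(b)] If user $i$ follows any policy and the others are in state \textsf{code}, then $i$ departs from $F_i$ with probability at most $\kappa(\Ex\Psi_{ji}+p)$.
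\item[(c)] If user $i$ follows any policy, each other user is in one of the two states, and $k\notin\{i,j\}$ is in state \textsf{threat}, then $\Ex\psi_{jk}\leqslant0$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{Amonitor}.

\paragraph{Equilibrium configurations}
Choose
\[
p=\min\Big(\frac{\epsilon}{4K},\frac{\delta}{5\Lambda\kappa}\Big),\qquad J\geqslant\frac{2\Lambda}{\delta}.
\]
A configuration consists of $J$ rounds of $B$ blocks, so its length is $N=JB(n+K)$. All users start in state \textsf{code}. At the end of a round, user $j$ moves permanently to \textsf{threat} if the round average of some $\Psi_{ji}$ exceeds $3p$, or that of some $\psi_{jk}$ is below $p/2$.

Call a run \emph{typical} if each round average of each non-deviating user is within $p/4$ of the average of its conditional means given the histories. Martingale differences are orthogonal. So, by Chebyshev's inequality, a run is atypical with probability at most $C/B$, where $C$ depends neither on $B$ nor on the deviation. The parameter $B$ is chosen last.

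\paragraph{Reliability}
If nobody deviates, Lemma~\ref{Lmonitor}(a) shows that no user switches in a typical run. Hence $p_i\leqslant\epsilon/2+Kp+C/B\leqslant\epsilon$ for large $B$. The utility of user $i$ is then $m_i/(n+K)$, which is within $c\delta$ of $R_i$.

\paragraph{Deviations}
Let user $i$ follow any policy of length $N$ with mean energy $E$, and call the other users honest. Let $\beta_b$ be the probability, given $\mathcal H_b$, that $i$ departs from $F_i$ in block $b$, if all honest users are in state \textsf{code}. Set $\beta_b=0$ if they are all in state \textsf{threat}, and $\beta_b=1$ otherwise.

Consider a typical run, and let $r^\circ$ be the first round at whose end an honest user switches, if there is one. In every round before any switch, other than $r^\circ$ itself, the average of $\beta_b$ is at most $5\kappa p$ by Lemma~\ref{Lmonitor}(b). By Lemma~\ref{Lmonitor}(c), all honest users have switched by the end of round $r^\circ+1$. Therefore, for large $B$,
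\[
\frac1{JB}\,\Ex\sum_b\beta_b\leqslant5\kappa p+\frac2J+\frac CB\leqslant\frac{3\delta}\Lambda.
\]
The state sequence has entropy at most $K\log(J+1)$. Lemmas~\ref{Lblock} and~\ref{Lchain}, with $\lambda=\lambda_i$, now give
\begin{align*}
I(A_i;Y_i^N)\leqslant{}&K\log(J+1)+JBn(R_i+\eta+4\delta)\\
&+\lambda_i(E-JBn)+\delta(JBn+E).
\end{align*}
Since $N-JBn\leqslant\delta N$, it follows for large $B$ that
\begin{equation}\label{super}
I(A_i;Y_i^N)\leqslant N(R_i+\eta)+\lambda_i(E-N)+c\delta(N+E).
\end{equation}

A deviating configuration may have any block-length. The resulting period $T$ is a multiple of $N$, and the deviator's mean energy over it is at most $T$. Summing \eqref{super} by Lemma~\ref{Lchain} bounds its mutual information over the period by $T(R_i+\eta+c\delta)$. By Fano's inequality for the bit error probability \cite[Thm.~4.3.2]{Gal}, its utility $u_i'$ satisfies
\[
(1-H_2(\epsilon))\,u_i'\leqslant R_i+\eta+c\delta,
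\]
where $H_2$ is the binary entropy. The constant $c$ does not depend on $\epsilon$ or $\delta$. So, for all small $\epsilon$, the profile is an $(\eta+c\delta)$-NE with utilities within $c\delta$ of $\bs R$. This proves \eqref{partII}.

\section{Interference Channels with Four or More Users}\label{S4}

\subsection{Main Results}

Say that the gains are \emph{generic} if, for all distinct $i,j,k,l$,
\begin{align}
h_{lk}h_{ji}&\neq h_{li}h_{jk},\label{G1}\\
h_{mj}h_{jl}h_{li}&\neq h_{ml}h_{lj}h_{ji}\quad\text{for }m\in\{i,k\}.\label{G2}
\end{align}
Each condition compares two different monomials. Hence Lebesgue-almost every channel matrix is generic.

\begin{theorem}\label{T2}
Let $K\geqslant4$, and let the gains be generic. Then $\Tr=\{\bs\mu:\bs\mu\geqslant\bs L^\star\}$. Consequently, for all $\eta\geqslant0$,
\begin{equation}
\Nr_\eta=\{\bs R\in\Cr:R_i\geqslant L_i^\star-\eta\text{ for all }i\}.
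\end{equation}
\end{theorem}

For two users, the minmax rate is $L_i$. With more users, the punishers can use feedback to share a secret and jam coherently. The next theorem shows that they can reach the limit allowed by Lemma~\ref{Lbounds}.

\begin{theorem}\label{T3}
Let $K\geqslant3$. Fix the $\sigma_i$ and all gains except $h_{32},\ldots,h_{K2}$. Then $L_1^\star\to L_1^{\mathrm c}$ as $\min_{j\geqslant3}|h_{j2}|\to\infty$.
\end{theorem}
The proof is in Appendix~\ref{Abraess}.

\subsection{Example: A Braess-Type Paradox}

It is observed in \cite{PTPH} that, with two users, feedback does not lower the worst equilibrium rate of either user. This fails for $K\geqslant4$.

Take $h_{11}\neq0$, so that $L_1^{\mathrm c}<L_1$. Take generic gains with $|h_{32}|,\ldots,|h_{K2}|$ large, which is possible for almost every choice of the other gains. By Theorem~\ref{T3}, $L_1^\star<L_1$. Since $\bs L^\star\leqslant\bs L$, the tuple $\bs L^\star$ is achievable, and Theorem~\ref{T2} puts it in $\Nr_0$. Without feedback, by contrast, \eqref{partI} and Lemma~\ref{Lbounds} give $R_1\geqslant L_1$ at every point of $\Nr_0$.

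The loss approaches $\frac12\log(K-1)$ bits when the cross gains into receiver 1 are large and nearly equal, and $|h_{11}|$ is much larger still. By Lemma~\ref{Lbounds}, no larger loss is possible.

\subsection{Proof of Theorem \ref{T2}}

By Theorem~\ref{T1} and the upward closure of $\Tr$, it suffices to show that $\bs L^\star\in\Tr$. In the threat built below, all users first transmit a known constant. A user who does so conveys no information and saves no energy. A user who does not is identified and punished. The key step is the following lemma, which holds even if the deviator interferes with the identification itself.

\begin{lemma}\label{Lident}
Let $K\geqslant4$, let the gains be generic, and let $n_0=2K(K-1)(K-2)$. For every $n$ and $\nu>0$, there is a profile \textsf{watch} of admissible policies of length $n+n_0$, in which every user sends the symbol $1$ in the first $n$ slots, with the following property. Each transmitter $j$ computes statistics $\Gamma_{jki}$, for $k,i\neq j$. Suppose that one user $m\neq j$ follows any policy with mean energy $E<\infty$, and the others follow \textsf{watch}. Put $D_t=X_{m,t}-1$ and
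\[
G=\Ex\sum_{t=1}^n(1-\cos\nu D_t).
\]
Then
\begin{align*}
\Ex\Gamma_{jmm}&=G,\\
\Ex\Gamma_{jmi}&\geqslant G\quad\text{for }i\notin\{j,m\},\\
\Ex\Gamma_{jkm}&=0\quad\text{for }k\notin\{j,m\}.
\end{align*}
All the statistics have second moments at most $C(1+E)$, with $C$ independent of the policy of user $m$.
\end{lemma}
The proof is in Appendix~\ref{Aident}. The statistic $\Gamma_{jki}$ is the evidence held by $j$ that the deviator is $k$ rather than $i$.

Fix $\delta\in(0,1)$. For each $k$, choose admissible policies $\bs q^k_{-k}$ with $\Phi_k(\bs q^k_{-k})\leqslant L_k^\star+\delta$, and a slope $\lambda_k$. Take $\Lambda$ from Lemma~\ref{Lblock}. Let $n\geqslant n_0/\delta$ be a large common multiple of the lengths of these policies, and set
\[
\nu^2=\frac{\delta}{\Lambda n},\qquad J\geqslant\frac{2\Lambda}\delta,\qquad\zeta=\frac{\delta\nu^2}{2\pi^2J\Lambda}.
\]

\paragraph{The threat}
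There are $J$ rounds of $B$ blocks, so the length is $N=JB(n+n_0)$. Every user starts in state \textsf{watch}. In state \textsf{punish}$(k)$, user $j$ repeats $q_j^k$ in the first $n$ slots of each block and is silent in the others. The resulting policies are admissible.

Let $\bar\Gamma_{jki}(r)$ be the average of $\Gamma_{jki}$ over round $r$. Define scores and decreasing thresholds by
\[
\Sigma_{jk}(r)=\min_{i\neq j}\bar\Gamma_{jki}(r),\qquad\theta_r=3(J+1-r)\zeta.
\]
At the end of round $r$, a user $j$ in state \textsf{watch} looks for the \emph{earliest} round $r'\leqslant r$ in which some score $\Sigma_{jk}(r')$ exceeds the \emph{current} threshold $\theta_r$. If there is one, it moves permanently to \textsf{punish}$(k)$ for the smallest such $k$.

\paragraph{Agreement}
Let user $m$ follow any policy with mean energy $E\leqslant N$. Call a round \emph{clean} if all honest users are in state \textsf{watch}. In a clean round $r$, let $G_b$ be the value of $G$ in block $b$ given $\mathcal H_b$, and let $G(r)$ be the average of $G_b$ over the round.

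Call a run typical if, in every clean round, each $\bar\Gamma_{jki}(r)$ with $j\neq m$ is within $\zeta$ of the average of its conditional means. Whether a round is clean is determined before it starts. So the moment bound in Lemma~\ref{Lident} and Chebyshev's inequality show that a run is atypical with probability at most $C'/B$, uniformly over the deviation. In a clean round of a typical run, every honest $j$ has
\begin{equation}\label{scores}
|\Sigma_{jm}(r)-G(r)|\leqslant\zeta,\qquad\Sigma_{jk}(r)\leqslant\zeta\quad(k\neq m).
\end{equation}
Every threshold exceeds $\zeta$. Hence a switch based on a clean round is always a switch to \textsf{punish}$(m)$.

In a typical run, let $r^\circ$ be the first round at whose end an honest user switches, with $r^\circ=J+1$ if there is none. All rounds up to $r^\circ$ are clean. For $r<r^\circ$, \eqref{scores} gives
\begin{equation}\label{smallG}
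G(r)\leqslant\theta_r+\zeta\leqslant4J\zeta.
\end{equation}
If $r^\circ<J$, some round $r'\leqslant r^\circ$ has $G(r')>\theta_{r^\circ}-\zeta$. Every honest $j$ then has
\[
\Sigma_{jm}(r')>\theta_{r^\circ}-2\zeta>\theta_{r^\circ+1}.
\]
So $j$ switches by the end of round $r^\circ+1$, on the basis of a round no later than $r'$, which is clean. From round $r^\circ+2$ on, all honest users therefore punish $m$.

\paragraph{The deviator's rate}
The constant sequence $(1,\ldots,1)$ is a full-energy code with zero bits. User $m$ departs from it when $\|D\|>1$. Since $1-\cos x\geqslant2x^2/\pi^2$ for $|x|\leqslant\pi$,
\begin{equation}\label{alias}
1_{\{\|D\|>1\}}\leqslant\frac{\pi^2}{2\nu^2}\sum_{t=1}^n(1-\cos\nu D_t)+\frac{\nu^2}{\pi^2}\|D\|^2.
\end{equation}
Indeed, the first term suffices if all $|\nu D_t|\leqslant\pi$, and the second suffices otherwise.

Let $\beta_b$ be the conditional probability of departure in a clean round. Set $\beta_b=0$ if all honest users punish $m$, and $\beta_b=1$ otherwise. The sum of $\Ex\|D\|^2$ over all blocks is at most $4N$. So \eqref{smallG} and \eqref{alias} give, for large $B$,
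\begin{align*}
\Lambda n\,\Ex\sum_b\beta_b&\leqslant\Lambda N\Big(\frac{2\pi^2J\zeta}{\nu^2}+\frac2J+\frac{C'}B\Big)+\Lambda n\nu^2N\\
&\leqslant4\delta N.
\end{align*}
The state sequence has entropy at most $K\log(K(J+1))$. Apply Lemmas~\ref{Lblock} and~\ref{Lchain} with $\lambda=\lambda_m$, and use $E-JBn\leqslant\delta N$. For large $B$, this yields
\[
I(A_m;Y_m^N)\leqslant N(L_m^\star+c\delta).
\]
The same profile works for every $m$, and $\delta$ is arbitrary. Hence $\bs L^\star\in\Tr$, which completes the proof.

\subsection{Discussion}

\textbf{Remark 1:} The test behind Lemma~\ref{Lident} involves a judge, two suspects and a witness who is honest under both hypotheses. This is why four users are needed. The test does not require the deviator to hear poorly or to transmit weakly. Only the ratios of the gains matter.

\textbf{Remark 2:} In the linear deterministic model, a weak feedback link removes some signal levels entirely, and the Nash region retains upper bounds on the individual rates \cite{Q17}. Gaussian noise attenuates every frequency but removes none. Accordingly, Theorem~\ref{T1} leaves no room for upper bounds other than those of $\Cr$, for any finite $\sigma_i$. The price is a very large block-length.

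\section{Conclusions}\label{S5}

The $\eta$-NE region of the fully connected Gaussian IC with output feedback has been characterized exactly, in terms of the capacity region, for all $K$ and all $\eta\geqslant0$. With four or more users and generic gains, the only constraint beyond achievability is that each user obtains its minmax rate, up to $\eta$. Feedback thus makes efficient operation stable, but it can also make the worst equilibrium worse.

Several questions remain open. $(i)$ It is not known whether $\Tr$ is an orthant for $K=3$, or for non-generic gains such as those of the symmetric channel. $(ii)$ A single-letter formula for $L_i^\star$ is not known, and it appears to involve secret-key agreement against an active adversary. $(iii)$ Networks with missing cross links, and the block-length needed for a given accuracy, are not treated here.

\appendices

\section{Proof of Lemma \ref{Lbounds}}\label{Abounds}

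Let $S_t=\sum_{j\neq i}h_{ij}X_{j,t}$. Suppose that all users other than $i$ send i.i.d.\ $\mathcal N(0,1)$ symbols. Then $S_t+Z_{i,t}$ is Gaussian and independent of the past and of $X_{i,t}$. Hence
\[
I(A_i;Y_i^n)\leqslant\sum_t\big[h(Y_{i,t})-h(S_t+Z_{i,t})\big]\leqslant nL_i
\]
by concavity. The same profile works for all $i$, so $\bs L\in\Tr$ and $\bs L^\star\leqslant\bs L$.

Conversely, against any admissible $\bs q_{-i}$, let user $i$ send i.i.d.\ $\mathcal N(0,1)$ symbols, with $A_i=X_i^n$. Feedback is strictly causal, so $X_{i,t}$ is independent of $S_t$. Gaussian noise is the worst for a Gaussian input, and thus
\[
I(A_i;Y_i^n)\geqslant\sum_tI(X_{i,t};Y_{i,t})\geqslant\sum_t\tfrac12\log\Big(1+\frac{h_{ii}^2}{1+\mathrm{Var}\,S_t}\Big).
\]
The summand is convex and nonincreasing in $\mathrm{Var}\,S_t$. By Minkowski's inequality, the average of $\mathrm{Var}\,S_t$ is at most $(\sum_{j\neq i}|h_{ij}|)^2$, which gives $L_i^\star\geqslant L_i^{\mathrm c}$. Without feedback, the inputs are independent and this average is at most $\sum_{j\neq i}h_{ij}^2$, which gives $L_i^\star\geqslant L_i$.

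\section{Proof of Lemma \ref{Lblock}}\label{Ablock}

Take $n\geqslant n_0$. Then $\sum_{k,t}\Ex Y_{k,t}^2\leqslant c(n+E)$. For any event $\mathcal G$ and any set $\mathcal S$ of slots, the inequality $|y|\leqslant\theta y^2+1/(4\theta)$, with $\theta$ a small multiple of $\delta$, gives
\begin{equation}\label{crude}
(\log e)\,\Ex\Big[1_{\mathcal G}\sum_{k,\,t\in\mathcal S}|Y_{k,t}|\Big]\leqslant\frac\delta4(n+E)+\frac c\delta|\mathcal S|\Pr(\mathcal G).
\end{equation}
Comparison with the Laplace density $\frac12e^{-|y|}$ gives
\[
I(A_i;Y_{i,t}|Y_i^{t-1})\leqslant h(Y_{i,t})-h(Z_{i,t})\leqslant(\log e)\,\Ex|Y_{i,t}|.
\]
Applying \eqref{crude} to all slots, and using $\lambda(n-E)\leqslant c_0n$, proves (a). It also shows that the last $n_0$ slots contribute at most $\frac\delta2(n+E)$ for large $n$. Part (c) then follows from Lemma~\ref{Lchain}, applied to the repetitions, and \eqref{slope}.

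For (b), let $O$ consist of the seeds of the other users and of $(Y_k^n,V_k^n)$ for all $k$. Consider the following laws of $O$:
\begin{itemize}
\item $P_a$, its law given $A_i=a$;
\item $P_w$, its law when user $i$ follows $F(w,\cdot)$; and
\item $P_*$, under which the $Y_{k,t}$ are i.i.d.\ Laplace, while the seeds and the feedback channels are unchanged.
\end{itemize}
The inputs of the other users are the same functions of $O$ in all cases. Put $D^w=X_i^n-F(w,V_i^n)$. Under $P_a$,
\begin{align*}
\ln\frac{dP_a}{dP_w}&=\sum_{k,t}\Big(h_{ki}D_t^wZ_{k,t}+\tfrac12h_{ki}^2(D_t^w)^2\Big),\\
\ln\frac{dP_a}{dP_*}&\leqslant\sum_{k,t}|Y_{k,t}|.
\end{align*}
Outside $\Fe$, some $w$ has $\|D^w\|\leqslant1$. For this $w$, the first expression is at most $c(1+\sum_k\|Z_k^n\|)$, whose mean is at most $c\sqrt n$.

Let $Q$ be the uniform mixture of the $2^M$ laws $P_w$ and $P_*$. Pointwise, $\log(dP_a/dQ)$ exceeds the smallest of the corresponding log-likelihood ratios by at most $M+1$. Use $P_w$ outside $\Fe$, and use $P_*$ and \eqref{crude} on $\Fe$. This gives
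\begin{align*}
I(A_i;Y_i^n)&\leqslant I(A_i;O)\leqslant\Ex\log\frac{dP_{A_i}}{dQ}\\
&\leqslant M+1+c\sqrt n+\frac\delta4(n+E)+\frac c\delta n\Pr(\Fe).
\end{align*}
Outside $\Fe$, one also has $\|X_i^n\|\geqslant\sqrt n-1$. Hence $\lambda(n-E)\leqslant c_0(2\sqrt n+n\Pr(\Fe))$. Adding these bounds and the contribution of the last $n_0$ slots proves (b) for large $n$.

\section{Proof of Lemma \ref{Lmonitor}}\label{Amonitor}

Let $i$ be the user who may deviate, and let $b_k$ be the indicator that user $k$ probes.

\textbf{Flags:} Put $g_{jk}=e^{-h_{jk}^2/2}<1$ and
\[
\psi_{jk}=\frac{e^{\tau_j^2/2}\cos U_{j,n+k}-g_{jk}}{1-g_{jk}}.
\]
For $k\notin\{i,j\}$, the flag of $k$ and the noise are independent of the past and of $X_{i,n+k}$. So the mean of $\psi_{jk}$, given everything before slot $n+k$ and the seed $A_i$, is $b_k-\chi_k$, where
\[
\chi_k=\frac{g_{jk}^{1-b_k}\,\big(1-\cos(h_{ji}X_{i,n+k})\big)}{1-g_{jk}}\geqslant0.
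\]
This proves (c). If nobody deviates, the same calculation applies to every $k\neq j$ with $\chi_k=0$, which proves the first part of (a). In the rest of the proof, all users other than $i$ are in state \textsf{code}.

\textbf{Probing dominates coding:} Let $\Ex^\circ$ denote expectation given that all users other than $i$ probe. In that case, $U_i^n$ is i.i.d.\ $\mathcal N(0,\bar\tau^2)$ and independent of $A_i$, with $\bar\tau^2=\tau_i^2+\sum_{k\neq i}h_{ik}^2$.

For any other set of probing users, condition on the past, on $A_i$ and on the messages. Then $U_{i,t}$ is Gaussian, with mean at most $\sqrt n\sum_k|h_{ik}|$ in magnitude and with variance strictly below $\bar\tau^2$. Its density is therefore at most a constant times that of $\mathcal N(0,\bar\tau^2)$. Multiplying over $t$ shows that the law of $(A_i,U_i^n)$ is at most $\kappa$ times its law under $\Ex^\circ$, with $\kappa$ independent of $p$.

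The variable
\[
\gamma=\Big(1-\min_w\|X_i^n-F_i(w,V_i^n)\|\Big)^+
\]
is a function of $(A_i,U_i^n)$, and it vanishes on $\Fe$. Hence
\begin{equation}\label{dom}
\Pr(\Fe)\leqslant\Ex[1-\gamma]\leqslant\kappa(1-\Ex^\circ\gamma).
\end{equation}

\textbf{Deconvolution:} The claim is that some bounded function $\varphi$ of $(X_j^n,U_j^n)$ satisfies, for every policy of user $i$,
\begin{equation}\label{decon}
|\Ex^\circ\varphi-\Ex^\circ\gamma|\leqslant p.
\end{equation}
Under $\Ex^\circ$, the triples $(U_{i,t},X_{j,t},U_{j,t}-h_{ji}X_{i,t})$ are i.i.d.\ Gaussian and independent of $A_i$. Regress the last two entries on the first:
\[
X_{j,t}=\alpha U_{i,t}+\xi_t,\qquad U_{j,t}=h_{ji}X_{i,t}+\alpha'U_{i,t}+\xi_t'.
\]
The residuals are independent of $(A_i,U_i^n)$, and hence of $z=(X_i^n,U_i^n)$. Both $\alpha=h_{ij}/\bar\tau^2$ and $h_{ji}$ are nonzero. So a linear map of $(X_j^n,U_j^n)$ yields $\hat z=z+\xi''$, where $\xi''$ is a centered Gaussian vector that is independent of $z$ and has a known covariance $\bs K$.

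By the theorems of Lusin and Tietze, the maps $F_i(w,\cdot)$ agree with bounded continuous maps outside a set of Lebesgue measure at most $p/3$. For every policy, $V_i^n$ has a density bounded by 1. So using the continuous maps changes $\Ex^\circ\gamma$ by at most $p/3$. Multiplying by a continuous, compactly supported cutoff in $U_i^n$ changes it by at most another $p/3$. Since $V_i^n=U_i^n+h_{ii}X_i^n$, the result is a continuous function of $z$ with compact support.

Convolving this function with a narrow Fej\'er kernel approximates it uniformly, to within $p/3$, by a function $\int\hat g(\omega)e^{\im\omega^{\sf T}z}d\omega$ with $\hat g$ bounded and compactly supported. Then
\[
\varphi=\mathrm{Re}\int\hat g(\omega)\,e^{\omega^{\sf T}\bs K\omega/2}\,e^{\im\omega^{\sf T}\hat z}\,d\omega
\]
is bounded, and its conditional mean given $z$ is this approximation. This proves \eqref{decon}.

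\textbf{The test:} With the product and the sum taken over $k\notin\{i,j\}$, define
\[
\Psi_{ji}=1-p^{1-K}b_j\varphi\prod_k\psi_{jk}+C_1\sum_k(p-\psi_{jk}),
\]
where $C_1=p^{1-K}\sup|\varphi|\,(1+\max_k\sup|\psi_{jk}|)^K$.

Replace the factors $\psi_{jk}$ in the product by $b_k$, one at a time, starting from the last flag slot. The step for $k$ changes the mean of the second term by at most $C_1\Ex\chi_k=C_1\Ex[p-\psi_{jk}]$. After all the steps, that term has mean $-\Ex^\circ\varphi$. Hence
\[
\Ex\Psi_{ji}\geqslant1-\Ex^\circ\varphi,
\]
with equality if all $\chi_k$ vanish. Together with \eqref{dom} and \eqref{decon}, this proves (b). If user $i$ is also in state \textsf{code}, then all $\chi_k$ vanish and $\Ex^\circ\gamma\geqslant1-p$. So $\Ex\Psi_{ji}\leqslant2p$, which completes the proof of (a).

\section{Proof of Lemma \ref{Lident}}\label{Aident}

\textbf{Data slots:} For $1\leqslant t\leqslant n$, every honest transmitter $j$ computes
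\[
\bar U_{j,t}=U_{j,t}-\sum_{k\neq j}h_{jk}=h_{jm}D_t+\tilde Z_{j,t}.
\]
Define
\[
\Gamma_{jkk}=\sum_{t=1}^n\Big(1-e^{\nu^2\tau_j^2/(2h_{jk}^2)}\cos\frac{\nu\bar U_{j,t}}{h_{jk}}\Big).
\]
Since $\tilde Z_{j,t}$ is independent of $D_t$, it follows that $\Ex\Gamma_{jmm}=G$.

\textbf{Audits:} Each ordered triple $(j,k,i)$ of distinct users has a \emph{witness} $l\notin\{i,j,k\}$, a challenge slot and a response slot. All challenge slots come after the data slots and before all response slots. Users are silent in these slots except as stated below. Fix a triple, and put
\[
\rho=h_{li}/h_{ji},\qquad\Delta_m=h_{lm}-\rho h_{jm}.
\]
Then $\Delta_i=0$, and $\Delta_k\neq0$ by \eqref{G1}.

In the challenge slot, $j$ sends $x$ and $l$ sends $y$. These are independent, with density proportional to $(\sin(b_0x/4)/x)^4$, where $b_0$ is large enough for the variance to be at most 1. Their characteristic function $\phi$ vanishes outside $(-b_0,b_0)$. From their observations $U_j$ and $U_l$ in this slot, the two transmitters compute
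\[
\Theta_j=h_{lj}x+\rho U_j,\qquad\Theta_l=U_l+\rho h_{jl}y.
\]
If a deviator $m\in\{i,k\}$ sends $d$ in this slot, then
\begin{align}
\Theta_j&=h_{lj}x+\rho h_{jl}y+\rho h_{jm}d+\rho\tilde Z_j,\label{thj}\\
\Theta_l-\Theta_j&=\Delta_md+\tilde Z_l-\rho\tilde Z_j.\label{thd}
\end{align}

Condition \eqref{G2} says that $(h_{lj},\rho h_{jl})$ is not parallel to $(h_{mj},h_{ml})$, for $m\in\{i,k\}$. So there is $\omega>b_0/|h_{lj}|$ such that, for both values of $m$, all $\omega'\geqslant\omega$ and all real $u$,
\begin{equation}\label{hide}
\phi(uh_{mj}+\omega'h_{lj})\,\phi(uh_{ml}+\omega'\rho h_{jl})=0.
\end{equation}
Indeed, for large $\omega'$, the line traced by the two arguments misses the square $[-b_0,b_0]^2$.

For $0\leqslant t\leqslant n$, put $\omega_t=(t+1)\omega$. Put $\nu_t=\nu/\Delta_k$ for $t\geqslant1$, and $\nu_0=D_0=\bar U_{j,0}=\bar U_{l,0}=0$. Define the phases
\[
\alpha_t=\omega_t\Theta_l+\nu_t\bar U_{l,t},\qquad\beta_t=\omega_t\Theta_j+\nu_t\rho\bar U_{j,t},
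\]
which are known to $l$ and to $j$, respectively. In the response slot, the witness sends
\[
X'=\frac1{n+1}\sum_{s=0}^n\cos\alpha_s.
\]
Transmitter $j$ observes $U'=h_{jl}X'+h_{jm}d'+\tilde Z'$, where $d'$ is the deviator's input in that slot. Since $|X'|\leqslant1$, all these policies are admissible.

\textbf{The deviator cannot bias the response:} Condition on $A_m$, on all noises and on the challenges of all other audits. Then $d$ and $D$ are fixed. Before the response slot, the pair $(x,y)$ affects the rest of the system only through the deviator's observation in the challenge slot. So $d'$ is a function of $\chi=h_{mj}x+h_{ml}y$, and it is integrable almost surely.

By \eqref{thj} and \eqref{hide}, $\Ex[e^{\im u\chi}e^{\im\beta_t}]=0$ for all $u$ under this conditioning. By uniqueness of Fourier transforms, $\Ex[e^{\im\beta_t}|\chi]=0$. Hence $\Ex[d'\cos\beta_t]=0$, whatever the deviator does. Also, $\Ex[\tilde Z'\cos\beta_t]=0$.

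\textbf{The response measures the deviation:} The phase $\alpha_s\pm\beta_t$ equals $(\omega_s\pm\omega_t)h_{lj}x$ plus a term independent of $x$. Since $\omega|h_{lj}|>b_0$, its cosine has mean zero, except for $\alpha_t-\beta_t$. By \eqref{thd},
\[
\alpha_t-\beta_t=\Delta_m(\omega_td+\nu_tD_t)+\text{Gaussian noise},
\]
where the noise is centered with variance $(\omega_t^2+\nu_t^2)(\tau_l^2+\rho^2\tau_j^2)$. The honest users make no use of feedback before the response slots, so this noise is independent of $(d,D)$. Therefore,
\[
T_t=\frac{2(n+1)}{h_{jl}}\,e^{(\omega_t^2+\nu_t^2)(\tau_l^2+\rho^2\tau_j^2)/2}\,U'\cos\beta_t
\]
satisfies
\begin{equation}\label{meanT}
\Ex T_t=\Ex\cos\big(\Delta_m(\omega_td+\nu_tD_t)\big).
\end{equation}

Define
\[
\Gamma_{jki}=2(n+1)^3\sum_{t=0}^n(1-T_t).
\]
If $m=i$, then $\Delta_m=0$, and \eqref{meanT} gives $\Ex\Gamma_{jki}=0$.

If $m=k$, put $\xi=\Delta_k\omega d$ and $\ell(x)=1-\cos x$. Then \eqref{meanT} gives $\Ex[1-T_t]=\Ex\,\ell((t+1)\xi+\nu D_t)$. The function $\sqrt{\ell(x)}=|e^{\im x}-1|/\sqrt2$ is even and subadditive. Hence
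\[
\ell(\nu D_t)\leqslant2\ell((t+1)\xi+\nu D_t)+2(n+1)^2\ell(\xi).
\]
Summing over $1\leqslant t\leqslant n$, and noting that $\Ex\,\ell(\xi)=\Ex[1-T_0]$, gives $\Ex\Gamma_{jki}\geqslant G$.

Finally, whichever user deviates, each statistic is bounded by a constant times $1+|U'|$, and $\Ex U'^2\leqslant c(1+E)$. This gives the moment bound.

\section{Proof of Theorem \ref{T3}}\label{Abraess}

Put $a=\sum_{j\geqslant2}|h_{1j}|$ and $g=\min_{j\geqslant3}|h_{j2}|\geqslant1$, and fix $\delta\in(0,1)$. In this appendix, $c$ depends only on the fixed parameters. Finite constellations approach the capacity of the Gaussian channel. So there is a centered, finitely supported variable $\Xi$ with $\Ex\,\Xi^2<1$ and
\[
h(a\Xi+Z)\geqslant\tfrac12\log\big(2\pi e(1+a^2)\big)-\delta,
\]
where $Z$ is an independent $\mathcal N(0,1)$ variable.

Use slots $0,\ldots,n$. User 2 draws an i.i.d.\ sequence $\Xi^n$. The possible sequences are labeled by distinct points of $[-1,1]$. In slot 0, user 2 sends $g^{-1/2}$ times the label, and the users $j\geqslant3$ are silent and decode the nearest label from $U_{j,0}$. In slots $1,\ldots,n$, each user $j\geqslant2$ sends $\mathrm{sign}(h_{1j})$ times its version of $\Xi^n$, unless that version has energy above $n$, in which case it is silent. These policies are admissible. Let $S_t$ be the interference at receiver 1, and let user 1 follow any policy with mean energy at most $n+1$.

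Compare this system with an ideal one, in which user 2 is silent in slot 0 and $S_t=a\Xi_t$. The laws of $(A_1,Y_1,V_1,S)$ in the two systems differ in total variation by at most
\[
\xi=\Pr(\|\Xi^n\|^2>n)+o(1)\quad\text{as }g\to\infty,
\]
uniformly over the policy of user 1. Indeed, the shift at receiver 1 in slot 0 is at most $|h_{12}|g^{-1/2}$. Moreover, the labels reach each user $j\geqslant3$ with a spacing at least of order $\sqrt g$, against a disturbance whose second moment is at most $h_{j1}^2(n+1)+\tau_j^2$. Thus $\xi$ is arbitrarily small if first $n$ and then $g$ are large.

In the ideal system, $S_t$ is independent of the past $\mathcal P_t=(A_1,Y_1^{t-1},V_1^{t-1})$. So, in the actual system, the conditional law of $S_t$ given $\mathcal P_t$ is within $2\xi$ of the law of $a\Xi$ in mean total variation. The variable $S_t$ takes values in a finite set that does not depend on $n$ or $g$. By continuity, for small $\xi$ and $1\leqslant t\leqslant n$,
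\[
h(Y_{1,t}|\mathcal P_t)\geqslant h(a\Xi+Z)-\delta,\qquad\Ex\big[\Ex[S_t|\mathcal P_t]^2\big]\leqslant\delta^2.
\]
The second inequality bounds the correlation between $X_{1,t}$ and $S_t$. For $n\geqslant1/\delta$, it gives
\[
\frac1n\sum_{t=1}^n\Ex Y_{1,t}^2\leqslant1+h_{11}^2+a^2+c\delta.
\]
Slot 0 contributes $O(\log n)$ bits. Summing $h(Y_{1,t})-h(Y_{1,t}|\mathcal P_t)$ over the other slots yields $L_1^\star\leqslant L_1^{\mathrm c}+c\delta$ for all large $g$. Lemma~\ref{Lbounds} gives the matching lower bound.

\begin{thebibliography}{99}
\bibitem{ST} C. Suh and D. N. C. Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
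\bibitem{BT} R. A. Berry and D. N. C. Tse, ``Shannon meets Nash on the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{PTPH} S. M. Perlaza, R. Tandon, H. V. Poor, and Z. Han, ``Perfect output feedback in the two-user decentralized interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~10, 2015; arXiv:1306.2878.
\bibitem{Q17} V. Quintero, S. M. Perlaza, J.-M. Gorce, and H. V. Poor, ``Nash region of the linear deterministic interference channel with noisy output feedback,'' arXiv:1705.04051, 2017.
\bibitem{Q18} V. Quintero, S. M. Perlaza, J.-M. Gorce, and H. V. Poor, ``Approximate Nash region of the Gaussian interference channel with noisy output feedback,'' arXiv:1809.06968, 2018.
\bibitem{SB} S. Saha and R. A. Berry, ``On information theoretic games for interference networks,'' in \emph{Proc. Asilomar Conf. Signals, Systems and Computers}, 2010.
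\bibitem{Rad} R. Radner, ``Repeated principal-agent games with discounting,'' \emph{Econometrica}, vol.~53, no.~5, 1985.
\bibitem{FLM} D. Fudenberg, D. Levine, and E. Maskin, ``The folk theorem with imperfect public information,'' \emph{Econometrica}, vol.~62, no.~5, 1994.
\bibitem{Sug} T. Sugaya, ``Folk theorem in repeated games with private monitoring,'' \emph{Rev. Econ. Stud.}, vol.~89, no.~4, 2022.
\bibitem{GT} O. Gossner and T. Tomala, ``Secret correlation in repeated games with imperfect monitoring,'' \emph{Math. Oper. Res.}, vol.~32, no.~2, 2007.
\bibitem{EPT} R. Etkin, A. Parekh, and D. Tse, ``Spectrum sharing for unlicensed bands,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~25, no.~3, 2007.
\bibitem{LL} M. Le Treust and S. Lasaulce, ``A repeated game formulation of energy-efficient decentralized power control,'' arXiv:1007.5004, 2010.
\bibitem{Cap} S. \v{C}apkun \emph{et al.}, ``Integrity codes: Message integrity protection and authentication over insecure channels,'' \emph{IEEE Trans. Dependable Secure Comput.}, vol.~5, no.~4, 2008.
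\bibitem{VKT} S. Vatedka, N. Kashyap, and A. Thangaraj, ``Secure compute-and-forward in a bidirectional relay,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015; arXiv:1206.3392.
\bibitem{Gal} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\end{thebibliography}

\end{document}
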